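\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Crel}{\mathcal{C}_{\mathrm{rel}}}
\newcommand{\wo}{\mathring{w}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\mom}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[One-dimensional limits for transversely curved shallow shells]
{A short proof of two one-dimensional limits\\ for transversely curved shallow shells}
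\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paroni and Picchi Scardaoni computed the $\Gamma$-limit of the von K\'arm\'an energy of a
clamped, transversely curved shallow shell of vanishing width $\e$, with stretching energy
of order $\e^{2\beta}$. The limit is a nonlinear rod energy for $\beta=2$ and a relaxed
energy for $0<\beta<2$. We give a short proof of both results. For $\beta=2$, one linear
combination of derivatives of the strains expresses cross-sectional averages of the
longitudinal slope through averages of the axial displacement. Strong convergence of the
slope follows, with no use of Hessian determinants or defect measures. For $\beta<2$, the
lower bound comes from two moments of the axial strain, and the upper bound from placing one
bump in each cell of a partition. It is enough that the cross-section contain no straight
segment.
\end{abstract}

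\maketitle
\tableofcontents

\section{Introduction}

Curving the cross-section of a thin strip changes the way it bends and twists, and a
one-dimensional model of the strip has to retain this effect.

Several such models have been obtained by $\Gamma$-convergence. Curved cross-sections are
treated from three-dimensional elasticity in \cite{Davoli,MaorMora}, flat von K\'arm\'an
strips in \cite{FHMP}, and shallow shells that form hinges in \cite{PP24}.

We are concerned with the work \cite{PP} of Paroni and Picchi Scardaoni. They consider a
shallow shell of width $\e$ and natural curvature of order $1/\e$, with both short ends held,
and weight the stretching energy by $\e^{-2\beta}$. For $\beta=2$ they find a rod energy that
couples extension, two bendings and twist \cite[Theorem 5.1]{PP}. For $0<\beta<2$ they find a
relaxed energy that offers no resistance to axial compression \cite[Theorem 6.2]{PP}. Our
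purpose is to give a simpler proof of these two theorems.

The main difficulty is to exclude wrinkles when $\beta=2$, that is, to pass to the limit in
the square of the slope $\partial_1w_\e$ of the deflection. In \cite{PP} one first proves
uniform convergence of $w_\e$ by means of an extension lemma, and then tests the Gauss
equation with a function built from $w_\e$. This confines a defect measure to the lines on
which the natural curvature vanishes. Two further lemmas show that the measure is absolutely
continuous along these lines, and finally that it is zero.

We use instead the fact that, when a curved cross-section tilts, the tilt is recorded in the
axial displacement $u_{1\e}$. If $\wo$ is the profile, the strains satisfy an identity of the
form
\[
\wo''\,\partial_1w_\e=-\partial_{22}u_{1\e}+\text{small terms}.
\]
Cross-sectional averages of $u_{1\e}$ converge strongly, and so averages of $\partial_1w_\e$
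inherit this property. The twisting energy controls how much $\partial_1w_\e$ varies across
the section, and strong convergence follows (Lemma~\ref{lem:strong}). The zeros of $\wo''$
need no separate treatment. The regularity and the end values of the limit can then be read
off its axial displacement.

The Gauss equation is not needed for $\beta<2$ either. Moreover, a single ansatz gives the
recovery sequences for all $\beta$. For $\beta<2$ it is combined with one construction on an
interval (Lemma~\ref{lem:relax}), which replaces the mollification, the step functions, the
sawtooth oscillations and the boundary correctors of \cite{PP}.

The limit energies, the form of the ansatz, the extension by rigid motions, and the use of the
end conditions to bound the slope are taken from \cite{PP}; what we need of them is proved
below. Wrinkling as the mechanism of relaxation is the theme of \cite{CMM}. The identity above
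is a nonlinear version of the formula
$\partial_{22}u_1=2\partial_2(Eu)_{12}-\partial_1(Eu)_{22}$, familiar from proofs of Korn's
inequality \cite{DL}; its $x_1$-derivative is the Gauss equation. The passage from averages to
strong convergence is an argument of Aubin--Lions type \cite{Simon}. Regularity of the
coefficients of cross-sectional functions is also extracted in \cite{Davoli}.

One point of the statement requires care. For $\beta<2$ the limit energy in \cite{PP} is
written as a function of the limit displacement, but it contains a twist $\vartheta$ that
this displacement does not determine. Theorem~\ref{thm:rel} covers both possible readings:
the twist may be kept as a variable, as in \cite{FHMP}, or minimized out.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:prob} sets up the energies and
the ansatz. Sequences of bounded energy are studied in Section~\ref{sec:comp}. The two
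theorems are stated and proved in Sections~\ref{sec:two} and~\ref{sec:rel}.

\section{Preliminaries and notation}\label{sec:prel}

Fix $\ell>0$ and set
\[
I=(-\tfrac\ell2,\tfrac\ell2),\quad \tI=(-\tfrac{3\ell}2,\tfrac{3\ell}2),\quad
W=(-\tfrac12,\tfrac12),\quad \Omega=I\times W,\quad \tO=\tI\times W.
\]
We write $Eu$ for the symmetric gradient and $a^+=\max\{a,0\}$. The parameter $\e$ runs
through a sequence in $(0,1]$ tending to zero, and constants $C$ do not depend on it.
Derivatives are distributional. For $\xi\in BV$, the density of the absolutely continuous
part of the measure $\xi'$ is $d\xi'/d\calL$.

The \emph{moment} of an integrable function $h(x_1,x_2)$ against $\phi\in L^\infty(W)$ is
\[
\mom h\phi(x_1)=\int_W h(x_1,x_2)\,\phi(x_2)\,dx_2 .
\]
If $\partial_1h$ is integrable, then $\mom h\phi'=\mom{\partial_1h}\phi$. We shall also use
the elementary inequality
\begin{equation}\label{eq:agmon}
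\|f\|_{L^\infty(I)}^2\le \ell^{-1}\|f\|_{L^2(I)}^2+2\|f\|_{L^2(I)}\|f'\|_{L^2(I)},
\qquad f\in H^1(I).
\end{equation}

\section{The problem}\label{sec:prob}

The profile $\wo\in C^2(\overline W)$ is even, has mean zero, and satisfies
\begin{equation}\label{eq:H}
\wo\ \text{is not affine on any subinterval of }W.
\end{equation}
This is weaker than the assumption of \cite{PP} that $\wo''$ has finitely many zeros.

Let $0<\beta\le2$ and $\mathring v_\e(x_2)=\e\wo(x_2/\e)$. The energy per unit width of an
in-plane displacement $y$ and a height function $v$ is
\[
\frac1{2\e}\int_{I\times\e W}|\nabla^2v-\nabla^2\mathring v_\e|^2
+\e^{-2\beta}\bigl|Ey+\tfrac12\nabla v\otimes\nabla v
-\tfrac12\nabla\mathring v_\e\otimes\nabla\mathring v_\e\bigr|^2\,dx .
\]
On $\Omega$ we use the variables
\[
u_1=\e^{-\beta}y_1(x_1,\e x_2),\qquad u_2=\e^{1-\beta}y_2(x_1,\e x_2),\qquad
w=\e^{-\beta/2}v(x_1,\e x_2).
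\]
Thus our $(u,w)$ is the pair $(u/\e^\beta,w/\e^{\beta/2})$ of \cite{PP}. Put
\[
\delta=\e^{1-\beta/2},\qquad
\delta_0=\lim_{\e\to0}\delta=\begin{cases}1&\text{if }\beta=2,\\0&\text{if }\beta<2,\end{cases}
\]
and call $\tau=\delta^{-1}\partial_2w-\wo'$ the \emph{twist} of $w$. The energy becomes
\[
F_\e^\beta(u,w)=\frac12\int_\Omega|K|^2+|S|^2\,dx,
\]
where the symmetric matrices $K$ and $S$ are given by
\begin{gather}
K_{11}=\e^{\beta/2}\partial_{11}w,\qquad K_{12}=\partial_1\tau,\qquad
\e K_{22}=\partial_2\tau,\label{eq:K}\\
S_{11}=\partial_1u_1+\tfrac12(\partial_1w)^2,\label{eq:S11}\\
2\e S_{12}=\partial_1u_2+\partial_2u_1+\partial_1w\,\partial_2w,\qquad
\e^2S_{22}=\partial_2u_2+\tfrac12(\partial_2w)^2-\tfrac12\delta^2\wo'^2.\label{eq:S2}
\end{gather}
Given real numbers $\Lambda_i,\Phi_i$, $i=1,2,3$, the end conditions are
\begin{equation}\label{eq:bc}
\begin{aligned}
x_1=-\tfrac\ell2:\quad&u=0,\qquad w=\delta\wo,\qquad\partial_1w=0,\\
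x_1=\tfrac\ell2:\quad&u_1=\Lambda_1-\Phi_3x_2-\delta\Phi_2(\Phi_1x_2+\wo),\qquad
u_2=\Lambda_2-\delta^2(\tfrac12\Phi_1^2x_2+\Phi_1\wo),\\
&w=\Lambda_3+\delta(\Phi_1x_2+\wo),\qquad\partial_1w=\Phi_2 .
\end{aligned}
\end{equation}
We regard $F^\beta_\e$ as a functional on $\calX=L^1(\Omega;\R^2)\times L^2(\Omega)$, equal to
$+\infty$ unless $(u,w)\in H^1(\Omega;\R^2)\times H^2(\Omega)$ and \eqref{eq:bc} holds.

\subsection{Geometric quantities}

Let
\[
\omega(x_2)=\int_0^{x_2}\bigl(t\wo'(t)-\wo(t)\bigr)\,dt,\qquad
P(x_2)=\frac{x_2^2}2-\frac1{24}.
\]
The functions $1,x_2,\wo,\omega$ are linearly independent, because $\omega''=x_2\wo''$ and
$\wo''\ne0$ on some interval. With all integrals taken over $W$, define
\begin{gather*}
J_1=\int x_2^2=\frac1{12},\qquad J_2=\int P^2=\frac1{720},\qquad
c_1=\frac1{J_1}\int x_2\,\omega,\qquad c_2=\frac1{J_2}\int P\wo,\\
J_3=\int(\wo-c_2P)^2,\qquad J_4=\int(\omega-c_1x_2)^2 .
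\end{gather*}
The five functions
\begin{equation}\label{eq:orth}
1,\qquad P,\qquad \wo-c_2P,\qquad x_2,\qquad\omega-c_1x_2
\end{equation}
are orthogonal in $L^2(W)$. Indeed, the first three are even and the last two are odd, $P$ and
$\wo$ have mean zero, and the choice of $c_1,c_2$ takes care of the two remaining pairs.

\subsection{Rod displacements}

A \emph{quadruple} on an interval is an element
$q=(\xi_1,\xi_2,r,\vartheta)$ of $L^1\times W^{1,1}\times H^1\times H^1$. For
$\delta\in[0,1]$ it generates the displacement $R_\delta q=(u,w)$, where
\begin{equation}\label{eq:rod}
\begin{aligned}
u_1&=\xi_1-x_2\xi_2'-\delta r'(x_2\vartheta+\wo)-\delta^2\omega\vartheta',\\
u_2&=\xi_2-\delta^2(\tfrac12x_2\vartheta^2+\wo\vartheta),\\
w&=r+\delta(x_2\vartheta+\wo).
\end{aligned}
\end{equation}
The pair $R_\delta q$ determines $\xi_1,\xi_2,r$. If $\delta>0$ it also determines
$\vartheta$, which is then its twist.

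\begin{lemma}\label{lem:rod}
Let $J$ be a bounded interval, $\delta\in[0,1]$, $r,\vartheta\in H^1(J)$ and
$w=r+\delta(x_2\vartheta+\wo)$. A field $u\in L^1(J\times W;\R^2)$ makes both right-hand sides
in \eqref{eq:S2} vanish if and only if $(u,w)=R_\delta(\xi_1,\xi_2,r,\vartheta)$ for some
$\xi_1\in L^1(J)$ and $\xi_2\in W^{1,1}(J)$.
\end{lemma}

\begin{proof}
Since $\omega'=x_2\wo'-\wo$, the field \eqref{eq:rod} satisfies
\[
\partial_1u_2+\partial_2u_1=-\delta(\vartheta+\wo')(r'+\delta x_2\vartheta'),\qquad
\partial_2u_2=-\delta^2(\tfrac12\vartheta^2+\wo'\vartheta),
\]
and these are the two required equations. Any other solution differs from the one with
$\xi_1=\xi_2=0$ by an integrable field $d$ with $\partial_2d_2=0$ and
$\partial_2d_1=-\partial_1d_2$. Then $d_2=\xi_2(x_1)$ and $\partial_{22}d_1=0$. So
$d_1=\xi_1(x_1)-x_2\alpha(x_1)$ with $\xi_1,\alpha\in L^1(J)$, and $\alpha=\xi_2'$.
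\end{proof}

On $\tI\setminus I$ define the rigid quadruple $q^*$ by $q^*=0$ for $x_1\le-\ell/2$ and
\[
q^*=\bigl(\Lambda_1-\tfrac12\Phi_2^2t,\ \Lambda_2+\Phi_3t,\ \Lambda_3+\Phi_2t,\ \Phi_1\bigr)
\qquad\text{for }t=x_1-\ell/2\ge0 .
\]
For a quadruple $q$ on $I$, let $\tilde q=(\tilde\xi_1,\tilde\xi_2,\tilde r,\tilde\vartheta)$
be its extension by $q^*$. We denote by $\calC$ the set of those $q$ for which
$\tilde q\in H^1(\tI)\times H^2(\tI)^3$. Equivalently, $q\in H^1(I)\times H^2(I)^3$ and
\begin{equation}\label{eq:ends}
(\xi_1,\xi_2,\xi_2',r,r',\vartheta,\vartheta')=
\begin{cases}0&\text{at }-\ell/2,\\
(\Lambda_1,\Lambda_2,\Phi_3,\Lambda_3,\Phi_2,\Phi_1,0)&\text{at }\ell/2.\end{cases}
\end{equation}
For $q\in\calC$, the axial strain \eqref{eq:S11} of $R_\delta q$ is
\begin{equation}\label{eq:sigma}
\sigma_\delta[q]=\xi_1'+\tfrac12r'^2-x_2\xi_2''-\delta(x_2\vartheta+\wo)r''
+\delta^2(\tfrac12x_2^2\vartheta'^2-\omega\vartheta''),
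\end{equation}
and we set
\[
G_\delta(q)=\int_I\vartheta'^2\,dx_1+\frac12\int_\Omega\sigma_\delta[q]^2\,dx .
\]

\begin{lemma}\label{lem:upper}
Let $0<\beta\le2$ and $q\in\calC$. As $\e\to0$ we have $R_\delta q\to R_{\delta_0}q$ in
$\calX$ and $F_\e^\beta(R_\delta q)\to G_{\delta_0}(q)$.
\end{lemma}

\begin{proof}
The pair $R_\delta q$ lies in $H^1\times H^2$, and \eqref{eq:ends} gives \eqref{eq:bc}. By
Lemma~\ref{lem:rod} and \eqref{eq:K}, it has $S_{12}=S_{22}=K_{22}=0$, $K_{12}=\vartheta'$, and
$K_{11}=\e^{\beta/2}(r''+\delta x_2\vartheta'')\to0$ in $L^2$. Finally, $R_\delta q$ and
$S_{11}=\sigma_\delta[q]$ are polynomials in $\delta$ with coefficients in $L^2$.
\end{proof}

\section{Compactness}\label{sec:comp}

In this section we assume that
\begin{equation}\label{eq:hyp}
\sup_\e F_\e^\beta(u_\e,w_\e)<\infty,\qquad (u_\e,w_\e)\to(u,w)\quad\text{in }\calX ,
\end{equation}
and we write $\tau_\e,K^\e,S^\e$ for the corresponding twists and strains.

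Conditions \eqref{eq:bc} say that $u_\e$, $w_\e$ and $\partial_1w_\e$ match $R_\delta q^*$ at
the two ends. We therefore extend $(u_\e,w_\e)$ by $R_\delta q^*$ to an element of
$H^1(\tO;\R^2)\times H^2(\tO)$, and $(u,w)$ by $R_{\delta_0}q^*$, without changing notation.
By Lemma~\ref{lem:rod}, \eqref{eq:K} and \eqref{eq:sigma},
\begin{equation}\label{eq:zero}
K^\e=S^\e=0\qquad\text{on }\tO\setminus\Omega .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $0<\beta\le2$. The sequence $\partial_1u_{1\e}$ is bounded in $L^1(\tO)$. There are a
quadruple $q$ on $I$ and a function $\sigma\in L^2(\tO)$ such that $\tilde q$ is a quadruple
on $\tI$, $(u,w)=R_{\delta_0}\tilde q$, and, along a subsequence,
\[
w_\e\weak w\ \text{ and }\ \tau_\e\weak\tilde\vartheta\quad\text{in }H^1(\tO),\qquad
S_{11}^\e\weak\sigma\quad\text{in }L^2(\tO).
\]
Along this subsequence,
\begin{equation}\label{eq:lsc}
\liminf_{\e\to0}F_\e^\beta(u_\e,w_\e)\ge\int_I\vartheta'^2\,dx_1+\frac12\int_\Omega\sigma^2\,dx .
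\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:S11} and using \eqref{eq:bc}, we get
\[
\frac12\int_\Omega(\partial_1w_\e)^2\,dx=\int_\Omega S^\e_{11}\,dx-\Lambda_1\le C .
\]
Hence $\partial_1w_\e$ is bounded in $L^2(\tO)$ and, by \eqref{eq:S11}, $\partial_1u_{1\e}$ is
bounded in $L^1(\tO)$.

The twist vanishes to the left of $\Omega$, and $\nabla\tau_\e=(K^\e_{12},\e K^\e_{22})$. So a
subsequence of $\tau_\e$ converges weakly in $H^1(\tO)$, and strongly in $L^2(\tO)$, to a
function $\tilde\vartheta$ of $x_1$ alone. It follows that
$\partial_2w_\e=\delta(\tau_\e+\wo')$ converges strongly in $L^2(\tO)$ to
$\delta_0(\tilde\vartheta+\wo')$. Thus $w_\e\weak w$ in $H^1(\tO)$, and
$w=\tilde r+\delta_0(x_2\tilde\vartheta+\wo)$ with $\tilde r=\mom w1\in H^1(\tI)$.

These convergences let us pass to the limit in \eqref{eq:S2}, whose left-hand sides tend to
zero. By Lemma~\ref{lem:rod}, $(u,w)$ is generated by a quadruple on $\tI$ with last
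components $\tilde r,\tilde\vartheta$. Outside $I$ this quadruple is $q^*$, because both the
displacement and the twist are prescribed there. Passing to a further subsequence, we may assume
$S^\e_{11}\weak\sigma$. Then \eqref{eq:lsc} follows from
$F^\beta_\e\ge\int_\Omega(\partial_1\tau_\e)^2+\frac12(S^\e_{11})^2$ by weak lower
semicontinuity.
\end{proof}

\begin{remark}
Up to a subsequence, the convergence in \eqref{eq:hyp} follows from the energy bound. The
estimates above show that $w_\e$ is bounded in $H^1(\tO)$ and $Eu_\e$ in $L^1(\tO)$, and
$u_\e=0$ to the left of $\Omega$. A sequence $u_\e$ with these two properties is relatively
compact in $L^1$, by the Korn--Poincar\'e inequality in $BD$ and the compact embedding of $BD$
in $L^1$ \cite[Chapter II]{Temam}. This fact is not used below.
\end{remark}

In the rest of the section we work along the subsequence of Lemma~\ref{lem:comp}.

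\subsection{Finer compactness for $0<\beta<2$}

Let $\Crel$ be the set of $q\in BV(I)\times H^2(I)\times H^1(I)\times H^1(I)$ such that
$\xi_2,\xi_2',r,\vartheta$ take the end values in \eqref{eq:ends} and
\begin{equation}\label{eq:B}
\tilde\xi_1'+\tfrac12\tilde r'^2\le s\quad\text{as measures on }\tI,\qquad
\text{for some }s\in L^2(\tI).
\end{equation}
Condition \eqref{eq:B} describes the set $\mathcal B$ of \cite[Lemma 4.4]{PP}. (A prime on
$\tilde\xi_1$ is missing from the definition printed there, but is present in the proofs.)
For $q\in\Crel$ we write
\[
a[q]=\frac{d\xi_1'}{d\calL}+\frac12r'^2\in L^1(I).
\]

\begin{lemma}\label{lem:sub}
If $0<\beta<2$, then $q\in\Crel$ and
\[
\int_\Omega\sigma^2\,dx\ge\int_I(a[q]^+)^2+J_1\xi_2''^2\,dx_1 .
\]
\end{lemma}

\begin{proof}
Here $u_1=\tilde\xi_1-x_2\tilde\xi_2'$ and $w=\tilde r$. The moments $\mom{u_{1\e}}1$ are
bounded in $W^{1,1}(\tI)$, so their limit $\tilde\xi_1$ is in $BV(\tI)$. Test \eqref{eq:S11}
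with a nonnegative $\psi\in C_c^\infty(\tI)$. The weak lower semicontinuity of
$\int\psi\,(\partial_1w_\e)^2\,dx$ yields
\[
\tilde\xi_1'+\tfrac12\tilde r'^2\le\mom\sigma1 .
\]
This is \eqref{eq:B}. Taking absolutely continuous parts, we also get
$a[q]^+\le|\mom\sigma1|$ a.e.\ in $I$.

Next, an integration by parts in $x_2$ gives
\[
\mom{(\partial_1w_\e)^2}{x_2}
=\delta\int_W(\tfrac14-x_2^2)\,\partial_1w_\e\,\partial_1\tau_\e\,dx_2\to0
\qquad\text{in }L^1(\tI).
\]
The moment of \eqref{eq:S11} against $x_2$ therefore converges to
$\mom\sigma{x_2}=-J_1\tilde\xi_2''$. So $\tilde\xi_2\in H^2(\tI)$. Since also
$\tilde r,\tilde\vartheta\in H^1(\tI)$, the required end values are attained. We conclude by
Bessel's inequality $\int_W\sigma^2\,dx_2\ge\mom\sigma1^2+J_1^{-1}\mom\sigma{x_2}^2$.
\end{proof}

\subsection{Finer compactness for $\beta=2$}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:strong}
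If $\beta=2$, then $\partial_1w_\e\to\partial_1w$ strongly in $L^2(\tO)$.
\end{lemma}

\begin{proof}
Outside $\Omega$ the two functions coincide, so it suffices to prove convergence in $L^2(\Omega)$.

\emph{Step 1: averages.} Apply $\partial_2$ to the first equation in \eqref{eq:S2}, apply
$\partial_1$ to the second, and subtract. The terms $\partial_{12}u_{2\e}$ and
$\partial_2w_\e\,\partial_{12}w_\e$ cancel. Since $\partial_{22}w_\e=\wo''+\e K^\e_{22}$, we are
left with
\begin{equation}\label{eq:key}
\wo''\partial_1w_\e+\partial_{22}u_{1\e}
=2\e\,\partial_2S^\e_{12}-\e^2\partial_1S^\e_{22}-\e K^\e_{22}\,\partial_1w_\e
\qquad\text{in }\mathcal D'(\tO).
\end{equation}
Fix $\chi\in C_c^\infty(W)$ and put
\[
f_\e=\mom{\partial_1w_\e}{\chi\wo''},\qquad f=\mom{\partial_1w}{\chi\wo''},\qquad
g_\e=\mom{u_{1\e}}{\chi''}.
\]
We claim that $f_\e\to f$ strongly in $L^2(I)$.

By Lemma~\ref{lem:comp}, $f_\e\weak f$ in $L^2(I)$. Moreover $g_\e$ converges in $L^1(I)$ and is
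bounded in $W^{1,1}(I)$, hence in $L^\infty(I)$. So $g_\e$ converges strongly in $L^2(I)$ to
some $g$.

Test \eqref{eq:key} with $\psi(x_1)\chi(x_2)$, where $\psi\in H^1_0(\tI)$. By \eqref{eq:zero},
\[
\int_{\tI}(f_\e+g_\e)\psi\,dx_1=\int_\Omega\bigl(\e^2S^\e_{22}\psi'\chi
-2\e S^\e_{12}\psi\chi'-\e K^\e_{22}\,\partial_1w_\e\,\psi\chi\bigr)\,dx .
\]
The right-hand side depends only on the restriction of $\psi$ to $I$. Thus $f_\e+g_\e=0$ outside
$I$, and for every $\psi\in H^1(I)$, whatever its end values,
\begin{equation}\label{eq:est}
\Bigl|\int_I(f_\e+g_\e)\psi\,dx_1\Bigr|
\le C\bigl(\e\|\psi\|_{L^\infty(I)}+\e^2\|\psi'\|_{L^2(I)}\bigr).
\end{equation}
Keeping $\psi$ fixed, we find $g=-f$. Now take $\psi=f_\e$. The bound on
$K^\e_{11}=\e\,\partial_{11}w_\e$ gives $\|f_\e'\|_{L^2}\le C/\e$, and then \eqref{eq:agmon}
gives $\|f_\e\|_{L^\infty}\le C/\sqrt\e$. Consequently
\[
\int_If_\e^2\,dx_1=-\int_If_\e g_\e\,dx_1+O(\sqrt\e)\to\int_If^2\,dx_1 .
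\]
Together with the weak convergence, this proves the claim.

\emph{Step 2: from averages to the slope.} Let $h_\e=\partial_1w_\e-\partial_1w$. Its
derivative $\partial_2h_\e=K^\e_{12}-\vartheta'$ is bounded in $L^2(\Omega)$. Divide $W$ into $N$
intervals $W_j$ of length $1/N$. By \eqref{eq:H} there are $\chi_j\in C_c^\infty(W_j)$ such that
$\chi_j\wo''\ge0$ and $\int_W\chi_j\wo''=1$. Then $m_{j\e}=\mom{h_\e}{\chi_j\wo''}$ is a weighted
average of $h_\e(x_1,\cdot)$ over $W_j$, so that
\[
|h_\e(x_1,x_2)-m_{j\e}(x_1)|^2\le\frac1N\int_{W_j}|\partial_2h_\e(x_1,t)|^2\,dt
\qquad\text{for a.e. }(x_1,x_2)\in I\times W_j .
\]
Integrating and summing over $j$, we obtain
\[
\|h_\e\|_{L^2(\Omega)}\le\frac1N\|\partial_2h_\e\|_{L^2(\Omega)}
+\sum_{j=1}^N\|m_{j\e}\|_{L^2(I)} .
\]
The sum tends to zero by Step~1. Hence $\limsup_\e\|h_\e\|_{L^2(\Omega)}\le C/N$, with $C$
independent of $N$.
\end{proof}

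\begin{lemma}\label{lem:reg}
If $\beta=2$, then $q\in\calC$ and $\sigma=\sigma_1[q]$ in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strong} we may pass to the limit in \eqref{eq:S11}:
\begin{equation}\label{eq:lim}
\partial_1u_1=\sigma-\tfrac12(\tilde r'+x_2\tilde\vartheta')^2\qquad\text{in }\tO .
\end{equation}
On the other hand,
\[
u_1=\tilde\xi_1-x_2(\tilde\xi_2'+\tilde r'\tilde\vartheta)-\wo\,\tilde r'
-\omega\,\tilde\vartheta' .
\]
As $1,x_2,\wo,\omega$ are linearly independent, each of the four coefficients is a moment of
$u_1$ against a continuous function. By \eqref{eq:lim}, $\partial_1u_1\in L^1(\tO)$, so the
coefficients lie in $W^{1,1}(\tI)$. In particular $\tilde r'$ and $\tilde\vartheta'$ are bounded.
Using \eqref{eq:lim} again we get $\partial_1u_1\in L^2(\tO)$, so the coefficients lie in
$H^1(\tI)$. Therefore $\tilde q\in H^1(\tI)\times H^2(\tI)^3$, that is, $q\in\calC$. Equation
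\eqref{eq:lim} now says that $\sigma$ is the axial strain of $R_1q$.
\end{proof}

\section{The $\Gamma$-limit for $\beta=2$}\label{sec:two}

If $(u,w)=R_1q$ with $q\in\calC$, define
\begin{align*}
F^2(u,w)=\int_I\Bigl\{\vartheta'^2&+\frac12\Bigl(\xi_1'+\frac12r'^2+\frac1{24}\vartheta'^2\Bigr)^2
+\frac{J_1}2\bigl(\xi_2''+r''\vartheta+c_1\vartheta''\bigr)^2\\
&+\frac{J_2}2\bigl(c_2r''-\vartheta'^2\bigr)^2+\frac{J_3}2r''^2+\frac{J_4}2\vartheta''^2\Bigr\}\,dx_1 ,
\end{align*}
and set $F^2=+\infty$ elsewhere in $\calX$. This is the functional of \cite[Section 5]{PP}.

\begin{theorem}\label{thm:two}
The functionals $F_\e^2$ $\Gamma$-converge to $F^2$ in $\calX$. That is, for each
$(u,w)\in\calX$:
\begin{enumerate}[(a)]
\item (Liminf inequality) if $(u_\e,w_\e)\to(u,w)$ in $\calX$, then
$\liminf_\e F^2_\e(u_\e,w_\e)\ge F^2(u,w)$;
\item (Recovery sequence) there are $(u_\e,w_\e)\to(u,w)$ in $\calX$ with
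$F^2_\e(u_\e,w_\e)\to F^2(u,w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $q\in\calC$, expand \eqref{eq:sigma} in the orthogonal family \eqref{eq:orth}:
\begin{align*}
\sigma_1[q]={}&\bigl(\xi_1'+\tfrac12r'^2+\tfrac1{24}\vartheta'^2\bigr)
+P\,(\vartheta'^2-c_2r'')-(\wo-c_2P)\,r''\\
&-x_2\,(\xi_2''+r''\vartheta+c_1\vartheta'')-(\omega-c_1x_2)\,\vartheta'' .
\end{align*}
This shows that $F^2(R_1q)=G_1(q)$.

(a) We may assume that the lower limit is finite and, passing to a subsequence, that it is a
limit and that \eqref{eq:hyp} holds. By Lemmas~\ref{lem:comp} and~\ref{lem:reg}, $(u,w)=R_1q$
with $q\in\calC$, and the right-hand side of \eqref{eq:lsc} is $G_1(q)$.

(b) The constant sequence works: by Lemma~\ref{lem:upper} if $F^2(u,w)$ is finite, and by (a)
otherwise.
\end{proof}

\section{The $\Gamma$-limit for $0<\beta<2$}\label{sec:rel}

If $(u,w)=R_0q$ with $q=(\xi_1,\xi_2,r,\vartheta)\in\Crel$, define
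\[
F^{(0,2)}(u,w;\vartheta)=\int_I\Bigl\{\vartheta'^2+\frac{J_1}2\xi_2''^2
+\frac12\Bigl[\Bigl(\frac{d\xi_1'}{d\calL}+\frac12r'^2\Bigr)^+\Bigr]^2\Bigr\}\,dx_1 ,
\]
and set $F^{(0,2)}=+\infty$ elsewhere in $\calX\times L^2(I)$. This is the energy of
\cite[Section 6]{PP}, with its dependence on $\vartheta$ displayed.

Lemma~\ref{lem:upper} produces the unrelaxed energy
\[
G_0(q)=\int_I\Bigl\{\vartheta'^2+\frac{J_1}2\xi_2''^2
+\frac12\Bigl(\xi_1'+\frac12r'^2\Bigr)^2\Bigr\}\,dx_1,\qquad q\in\calC .
\]
What remains is a one-dimensional approximation, in which $\e$ plays no role.

\begin{lemma}\label{lem:relax}
For every $q\in\Crel$ there are $q_k=(\xi_{1k},\xi_2,r_k,\vartheta_k)\in\calC$ such that
$R_0q_k\to R_0q$ in $\calX$, $\vartheta_k\to\vartheta$ in $H^1(I)$, and
$G_0(q_k)\to F^{(0,2)}(R_0q;\vartheta)$.
\end{lemma}

\begin{proof}
Write $a=a[q]$, extended by zero outside $I$. By \eqref{eq:B}, the singular part of
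$\tilde\xi_1'$ is nonpositive and $a^+\in L^2(I)$. Hence
\[
\lambda=a^+-\tilde\xi_1'-\tfrac12\tilde r'^2
\]
is a finite nonnegative measure. It is carried by $\overline I$, by the definition of $q^*$, and
may have atoms at the ends. With $m(t)=\lambda([-\ell/2,t])$, we have
\begin{equation}\label{eq:xi}
\int_{-\ell/2}^t\bigl(a^+-\tfrac12r'^2\bigr)\,dx_1-m(t)=
\begin{cases}\xi_1(t)&\text{for a.e. }t\in I,\\ \Lambda_1&\text{for }t=\ell/2 .\end{cases}
\end{equation}

Choose $\rho_k,\vartheta_k\in H^2(I)$ that converge in $H^1(I)$ to $r,\vartheta$ and have the end
values and end slopes that \eqref{eq:ends} prescribes for $r,\vartheta$. To do so, subtract the
cubic polynomial with these data and use the density of $C_c^\infty(I)$ in $H^1_0(I)$.

Split $\overline I$ into $k$ disjoint intervals $I_j$ of length $\ell/k$. Let $b_k$ be a sum of
smooth bumps, one compactly supported in the interior of each $I_j$, with heights chosen so that
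\[
\frac12\int_{I_j}b_k'^2\,dx_1=\lambda(I_j).
\]
Then $\frac12\int_Ib_k'^2=\lambda(\overline I)$ and
$\|b_k\|_{L^\infty}^2\le2\lambda(\overline I)\,\ell/k$, so $b_k\weak0$ in $H^1(I)$. For
$t\in I_j$, the numbers $\frac12\int_{-\ell/2}^tb_k'^2$ and $m(t)$ differ by at most
$\lambda(I_j)$, which tends to zero unless $t$ is an atom of $\lambda$.

Set $r_k=\rho_k+b_k$. Since $\rho_k'\to r'$ strongly and $b_k'\weak0$ in $L^2(I)$, the mixed
term disappears in the limit, and
\begin{equation}\label{eq:rk}
\frac12\int_{-\ell/2}^tr_k'^2\,dx_1\to\frac12\int_{-\ell/2}^tr'^2\,dx_1+m(t)
\end{equation}
boundedly, for a.e.\ $t\in I$ and for $t=\ell/2$. Finally, define
\[
\xi_{1k}(t)=\int_{-\ell/2}^t\bigl(a^++\gamma_k-\tfrac12r_k'^2\bigr)\,dx_1,
\]
where the constant $\gamma_k$ is fixed by $\xi_{1k}(\ell/2)=\Lambda_1$. Then $q_k\in\calC$. By
\eqref{eq:xi} and \eqref{eq:rk}, $\gamma_k\to0$ and $\xi_{1k}\to\xi_1$ in $L^1(I)$. Also
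$r_k\to r$ in $L^2(I)$, and $\xi_{1k}'+\frac12r_k'^2=a^++\gamma_k\to a^+$ in $L^2(I)$, which gives
the convergence of the energies.
\end{proof}

\begin{theorem}\label{thm:rel}
Let $0<\beta<2$, $(u,w)\in\calX$ and $\vartheta\in L^2(I)$.
\begin{enumerate}[(a)]
\item (Liminf inequality) If $(u_\e,w_\e)\to(u,w)$ in $\calX$ and $\tau_\e\to\vartheta$ in
$\mathcal D'(\Omega)$, then
\[
\liminf_{\e\to0}F_\e^\beta(u_\e,w_\e)\ge F^{(0,2)}(u,w;\vartheta).
\]
\item (Recovery sequence) If $F^{(0,2)}(u,w;\vartheta)<\infty$, there are $(u_\e,w_\e)\to(u,w)$
in $\calX$ with $\tau_\e\to\vartheta$ in $H^1(\Omega)$ and
$F_\e^\beta(u_\e,w_\e)\to F^{(0,2)}(u,w;\vartheta)$.
\item (Limit in $\calX$) The functionals $F_\e^\beta$ $\Gamma$-converge in $\calX$ to
\[
(u,w)\mapsto\min_\vartheta F^{(0,2)}(u,w;\vartheta).
\]
The minimum is attained at $\vartheta(x_1)=\Phi_1(x_1/\ell+1/2)$, for which the twisting term
equals $\Phi_1^2/\ell$.
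\end{enumerate}
\end{theorem}

\begin{proof}
(a) As in Theorem~\ref{thm:two}, we may assume \eqref{eq:hyp} and that the energies converge. The
limit twist in Lemma~\ref{lem:comp} is then $\vartheta$, and the claim follows from
\eqref{eq:lsc} and Lemma~\ref{lem:sub}.

(b) Take $q_k$ from Lemma~\ref{lem:relax}. For fixed $k$, Lemma~\ref{lem:upper} gives
$R_\delta q_k\to R_0q_k$ in $\calX$ and $F^\beta_\e(R_\delta q_k)\to G_0(q_k)$ as $\e\to0$. The
twist of $R_\delta q_k$ is $\vartheta_k$. So $(u_\e,w_\e)=R_\delta q_{k(\e)}$ has the required
properties if $k(\e)\to\infty$ slowly enough.

(c) By Lemma~\ref{lem:comp}, any sequence of bounded energy converging in $\calX$ has a
subsequence whose twists converge. Hence (a) gives the lower bound. Among functions with end
values $0$ and $\Phi_1$, the affine one minimizes $\int_I\vartheta'^2$, and (b) applied to it gives
a recovery sequence. If the minimum is $+\infty$, the constant sequence is a recovery sequence.
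\end{proof}

\end{document}
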